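# A rigorous phase diagram for the sine circle map lattice: synchronised, frozen and spreading regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sine circle map lattice at $K=1$ has a transition from an absorbing phase to a phase of sustained, spreading bursts. At weak coupling we determine the boundary of the synchronised phase exactly. On one side of it, random initial conditions synchronise in a time of order $\log L$ on a ring of $L$ sites. On the other, a positive fraction of the sites freezes and the escape time is infinite with high probability. In an explicit region at stronger coupling, a single burst survives for ever and spreads at linear speed, and from random initial conditions every site of the infinite lattice is turbulent infinitely often. The spreading theorem is for the evolution equation as usually printed. The weak-coupling results also cover the variant in which the local map is reduced mod 1 before coupling.

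## 1. Introduction

In many extended systems, irregular bursts persist and propagate within a stable laminar background. This is spatio-temporal intermittency. When bursts arise only by infection, the laminar state is absorbing, and Pomeau conjectured that the onset of sustained activity belongs to the directed percolation (DP) class [1].

Coupled map lattices are a standard testing ground for this conjecture. Phase transitions have been proved for lattices designed to emulate probabilistic cellular automata [2–4]. For the diffusively coupled lattices used in simulations, the evidence is largely numerical.

The sine circle map lattice is a leading example. Its synchronised solutions were analysed in [5], and DP exponents were measured in [6]. Jabeen and Gupte [7] computed its phase diagram for random initial conditions and found further DP points. They later identified an infection line between spreading and non-spreading regimes [8, 9]. These phases, and the law $\tau\sim\log L$ expected for the laminar escape time, rest on simulations and scaling arguments. We know of no earlier proof of them for this lattice.

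In this paper we prove that synchronised, frozen and spreading regimes exist. We also obtain an exact phase boundary and prove the logarithmic law all the way up to it. The main difficulty is that reduction mod 1 makes the dynamics discontinuous and destroys its monotonicity. We make no claim about critical exponents.

## 2. The Model

We take $K=1$, $0<\Omega<1/2\pi$ and $0<\epsilon\le1$. Put
$$f=\Omega+\varphi,\qquad \varphi(x)=x-\frac{\sin2\pi x}{2\pi},$$
$$(Ay)(i)=(1-\epsilon)y(i)+\tfrac{\epsilon}{2}\,[\,y(i-1)+y(i+1)\,].$$
The function $\varphi$ is increasing, convex on $[0,\frac12]$ and concave on $[\frac12,1]$. It satisfies $\varphi(1-x)=1-\varphi(x)$. We write
$$\kappa=\varphi(\tfrac34)=1-\varphi(\tfrac14)=\tfrac34+\tfrac1{2\pi}.$$

The variables $x_n(i)$ lie in $[0,1)$, with $i\in\mathbb Z$. A ring of $L$ sites is an $L$-periodic configuration. With braces denoting the fractional part, we consider
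$$\text{(I)}\quad x_{n+1}=\{Af(x_n)\},\qquad\qquad \text{(II)}\quad x_{n+1}=A\{f(x_n)\}.$$
Model I is the equation printed in [6–9]. Model II results if $f$ is reduced before averaging. The two are not equivalent.

A site *fires* at step $n$, the step from time $n$ to $n+1$, if the reduction acts there. This means $(Af(x_n))(i)\ge1$ in model I and $f(x_n(i))\ge1$ in model II. If $\chi_n$ is the indicator of the firing sites, then
$$x_{n+1}=Af(x_n)-\chi_n\quad\text{(I)},\qquad x_{n+1}=Af(x_n)-A\chi_n\quad\text{(II)}.\tag{1}$$

We compare both models with the order-preserving map
$$F(x)=\Omega+A\varphi(\min(x,1)).$$
We always have $x_{n+1}\le F(x_n)$. Equality holds at $i$ if neither $i$ nor its neighbours fire.

Call a site *laminar* if $x\le\frac14$ and *turbulent* otherwise. Since $f(\frac14)<\frac14$, a laminar site with laminar neighbours stays laminar. Since $f'<1$ on $[0,\frac14)$, a wholly laminar configuration converges uniformly to the synchronised fixed point $x^\star=\frac1{2\pi}\sin^{-1}(2\pi\Omega)$.

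Random initial conditions are independent and uniform on $[0,1)$. We study three quantities.

- The order parameter $m(n)$ is the probability that a given site of $\mathbb Z$ is turbulent at time $n$. It is the same on a ring with $L\ge2n+1$.
- The escape time $\tau_L$ is the first time at which the whole ring is laminar.
- The survival probability $P(n)$ is the probability that some site of $\mathbb Z$ is turbulent at time $n$, when $x_0(0)$ is uniform and all other sites start at $x^\star$.

Constants $c,C>0$ may depend on $\Omega$ and $\epsilon$.

## 3. The phase diagram

We establish three types of behaviour.

**1. Synchronised and frozen solutions.** Suppose that
$$\Omega+\kappa\epsilon<\frac1{2\pi}.\tag{2}$$
We show below that $F$ then has exactly one fixed point $Z$ with $Z(0)\ge\frac34$ and $0\le Z(i)\le\frac14$ for $i\ne0$. It describes a stationary burst of one site. Let $h=1$ in model I and $h=f^{-1}(1)$ in model II.

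**Theorem 1.** *Assume (2). In either model laminar sites stay laminar, and each site fires at most once.*

*(a) If $Z(0)>h$, then $\frac14\,32^{-n}\le m(n)\le Ce^{-cn}$ and $P(n)\le Ce^{-cn}$. With probability tending to one as $L\to\infty$,*
$$c\log L\le\tau_L\le C\log L .$$

*(b) If $Z(0)<h$, then $\inf_n m(n)>0$ and $\Pr(\tau_L<\infty)\le Ce^{-cL}$.*

*(c) In model I, case (a) holds if $\Omega\ge\epsilon$, and case (b) holds if $\Omega<\kappa\epsilon$. In model II, case (a) holds if $\Omega>\varphi(\epsilon)$. In either model, for $\epsilon\le\frac1{12}$ there is a unique $\Omega_c\in(0,\epsilon)$ with (a) above it and (b) below it. As $\epsilon\to0$,*
$$\Omega_c=\epsilon-\frac{9\pi^2}{4}\epsilon^4+O(\epsilon^6)\quad\text{(I)},\qquad \Omega_c=\frac{2\pi^2}{3}\epsilon^3+O(\epsilon^5)\quad\text{(II)}.$$

**2. Non-spreading solutions.** Confinement holds in a region twice as large.

**Proposition 2.** *If $\Omega+\kappa\epsilon/2\le1/2\pi$, then in either model two adjacent laminar sites stay laminar for ever. A localised disturbance therefore never leaves the smallest interval containing it.*

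*Proof.* Each of the two sites is mapped to at most $\Omega+\frac\epsilon2+(1-\frac\epsilon2)\varphi(\frac14)\le\frac14$. ∎

This is the pinning mechanism of Keener [10].

**3. Spreading, intermittent solutions.**

**Theorem 3.** *Consider model I with*
$$\frac17\le\Omega<\frac1{2\pi},\qquad \frac12\le\epsilon\le\frac23.\tag{3}$$

*(a) On a ring, suppose that some site starts at $x\ge0.8$. Then turbulent sites are present at every time, until a step at which all $L$ sites fire together. If there is no such step, $\tau_L=\infty$.*

*(b) On $\mathbb Z$, suppose that finitely many sites are initially turbulent and $x_0(0)\ge0.8$. At every time $n$ there are turbulent sites both at some $i\ge\lfloor n/150\rfloor$ and at some $i\le-\lfloor n/150\rfloor$. In particular, $P(n)\ge\frac15$ for all $n$.*

*(c) In the setting of (b), and almost surely for random initial conditions on $\mathbb Z$, every site is turbulent infinitely often. Of any three consecutive sites, at least one switches between the laminar and turbulent states infinitely often.*

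Fix any $\Omega\in[\frac17,\frac1{2\pi})$ in model I. For small $\epsilon$, Theorem 1 gives $P(n)\to0$ and $\sum_n m(n)<\infty$. For $\frac12\le\epsilon\le\frac23$, Theorem 3 gives $P(n)\ge\frac15$ and $\sum_n m(n)=\infty$. Each such line in the phase diagram therefore crosses an absorbing-state transition.

## 4. The escape time and the boundary of the synchronised phase

We prove Theorem 1. Condition (2) implies $\epsilon<0.18$.

### 4.1 The history of one site

Let $g(x)=x-(1-\epsilon)\varphi(x)$. A site with value $x$ moves to a value $x'$ with
$$x'\le x-g(x)+\Omega+\epsilon,$$
and, if it does not fire,
$$x'\ge(1-\epsilon)\varphi(x)=x+g(1-x)-\epsilon .$$

Condition (2) says that $g(\frac14)>\Omega+\epsilon$. The function $g$ increases up to the point of $(\frac14,\frac12)$ where $(1-\epsilon)\varphi'=1$. Choosing $b$ slightly beyond that point, we obtain $b<\frac12$ and $\eta>0$ with
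$$g\ge\Omega+\epsilon+\eta\ \text{ on }[\tfrac14,b],\qquad \lambda:=(1-\epsilon)\varphi'(b)>1 .$$

Whatever the neighbours do, the following hold.

- A laminar site does not fire, and moves to at most $\frac14-\eta$.
- A site in $(\frac14,b]$ decreases by at least $\eta$.
- A site in $[1-b,\frac34)$ fires or increases by at least $\eta$.
- A site at or above $\frac34$ fires or moves to at least $\frac34+\eta$.
- A site that fires moves to at most $\Omega+\epsilon<\frac14$.

Thus each site fires at most once. Also, no site can enter the interval $U=(b,1-b)$ from outside. On $U$ we have $(1-\epsilon)\varphi'\ge\lambda$.

Let $X$ be the set of configurations with $x(0)\ge\frac34$ and $0\le x(i)\le\frac14$ for $i\ne0$. The same inequalities show that $F$ maps $X$ into the bounded convex subset where
$$\tfrac34+\eta\le x(0)\le1+\Omega,\qquad x(i)\le\tfrac14-\eta\quad(i\neq0).$$
There $F$ is a contraction in the supremum norm, with constant $1-\sin2\pi\eta$. Its fixed point $Z$ is symmetric and attracts $X$ uniformly. The persistence of such states at weak coupling is familiar [11]. What is needed here is their role for random initial conditions.

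**Lemma 4.** *If $Z(0)>h$, there is a $T$ such that any site which is turbulent at time $n+T$ lies in $U$ at time $n$.*

*Proof.* By the list above, it suffices to bound the time a site $i$ can spend at or above $\frac34$. Let $e$ equal $\frac34$ at the origin and $0$ elsewhere, and choose $T_0$ with $F^{T_0}(e)(0)>h$.

Suppose that $x_k(i)\ge\frac34$ and that no site within distance $T_0$ of $i$ fires during steps $k,\dots,k+T_0$. Monotonicity gives $x_{k+T_0}(i)>h$. This is impossible in model I, and in model II it makes $i$ fire at step $k+T_0$.

So each block of $T_0+1$ steps contains a firing in this neighbourhood, as long as $i$ has not fired. There are at most $2T_0+1$ such firings in all. ∎

### 4.2 A volume estimate

It remains to bound the probability of staying in $U$. Volume estimates of this kind are used for expanding lattices in [12]. Our lattice also has contracting sites, which we handle by total nonnegativity.

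We use the following classical fact [13, Section 0.1]: a tridiagonal matrix with nonnegative entries and nonnegative principal minors has all its minors nonnegative.

**Lemma 5.** *Let $J$ consist of $l$ pairwise non-adjacent sites, and let $\Lambda$ be a finite interval containing all sites within distance $s$ of $J$. Fix the initial values outside $J$, and fix a firing pattern on $\Lambda$ for steps $0,\dots,s-1$. The initial values on $J$ which produce this pattern and leave all of $J$ in $U$ at time $s$ form a set of volume at most $\lambda^{-ls}$.*

*Proof.* With the pattern fixed, (1) expresses $x_s|_J$ as a smooth function of $x_0|_J$. Replacing $A$ by its principal submatrix $A_\Lambda$ does not affect the values on $J$ up to time $s$.

For two initial conditions in the set, the difference at time $s$ is $M$ times the initial difference, where
$$M=A_\Lambda D_{s-1}\cdots A_\Lambda D_0 .$$
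Here the $D_k$ are nonnegative diagonal matrices of divided differences of $\varphi$. On $J$ both orbits lie in $U$ throughout, so the corresponding entries are at least $\lambda/(1-\epsilon)$.

Since $\epsilon<\frac12$, the matrix $A_\Lambda$ is positive definite. All minors of each $A_\Lambda D_k$ are therefore nonnegative. Since the sites of $J$ are non-adjacent, $(A_\Lambda)_{JJ}=(1-\epsilon)I$. The Cauchy–Binet formula gives
$$\det M_{JJ}\ \ge\ \prod_{k<s}\det(A_\Lambda D_k)_{JJ}\ \ge\ \lambda^{ls}.$$

Hence $x_0|_J\mapsto x_s|_J$ is injective on the set. The same calculation with derivatives shows that its Jacobian there is at least $\lambda^{ls}$. Its image lies in the unit cube, and the bound follows. ∎

### 4.3 The synchronised phase

Assume $Z(0)>h$. A direct sum over all firing patterns that can influence one site is too large, so we apply Lemma 5 twice. Let $n$ be large, and put $s=\lceil n^{1/2}\rceil$ and $l=\lceil n^{2/3}\rceil$.

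*Few sites remain in $U$.* If $2l$ sites of $[-n,n]$ lie in $U$ at time $s$, then some $l$ of them are pairwise non-adjacent. Sum over the choices of these sites and over the firing patterns on $[-n-s,n+s]$. Each site fires at most once, so the probability is at most
$$2^{2n+1}(s+1)^{2n+2s+1}\lambda^{-ls}\le e^{-n}.$$
The last inequality holds for large $n$ because $ls\ge n^{7/6}$.

*Few patterns are relevant to the origin.* Put $s'=s+T$. Let $G$ be the event that fewer than $2l$ sites with $s'<|i|\le n$ are turbulent at time $s'$. By Lemma 4, $\Pr(G^c)\le e^{-n}$. Influence travels at most one site per step, so $G$ does not depend on $x_0(0)$.

Fix the other initial values so that $G$ holds, and vary $x_0(0)$. Consider a site with $s'<|i|\le n$ that is laminar at time $s'$. Its history up to that time is unaffected by $x_0(0)$, and it never fires afterwards. The number of firing patterns that occur on $[-n,n]$ in the first $n$ steps is therefore at most
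$$(n+1)^{2l+2s'+1}=e^{o(n)} .$$
Lemma 4 and Lemma 5, with $J=\{0\}$, now give
$$m(n+T)\le\Pr(x_n(0)\in U)\le e^{-n}+\lambda^{-n}e^{o(n)} .$$

This is the upper bound on $m$. Since $\Pr(\tau_L>n)\le L\,m(n)$ for $2n+1\le L$, it also gives the upper bound on $\tau_L$. For a single seed only the origin can fire, so $P(n+T)\le(n+1)\lambda^{-n}$.

*Lower bounds.* With probability $16^{-n}$, all sites with $0<|i|\le n$ start laminar. The remaining sites do not affect $x_n(0)$, so we may take them to be laminar too.

The map $x_0(0)\mapsto F^n(x_0)(0)$ is $2^n$-Lipschitz. It is at most $\frac14$ at $\frac14$ and at least $\frac34$ at $\frac34$. It therefore takes values in $(\frac14,\frac12)$ on a set of length at least $2^{-n}/4$.

On this set the origin does not fire before time $n$. Indeed, a first firing would send the $F$-orbit at the origin to at least $1-\epsilon>\frac34$, and it would stay above $\frac34$. The true orbit thus equals the $F$-orbit, and $m(n)\ge\frac14\,32^{-n}$.

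Disjoint blocks of length $2n+1$ give independent trials, so
$$\Pr(\tau_L\le n)\le\big(1-\tfrac14 32^{-n}\big)^{\lfloor L/(2n+1)\rfloor}.$$
This tends to zero for $n=\lceil c\log L\rceil$ with $c<1/\log32$. Part (a) is proved.

### 4.4 The frozen phase

Assume $Z(0)<h$. Restrict $F$ to $[-r,r]$, replacing the value of $\varphi$ at the sites $\pm(r+1)$ by $1$. The contraction argument gives a fixed point $Z_r$, which we extend by zero.

The boundary cannot affect the origin within $r$ steps, so $Z_r(0)=F^r(Z_r)(0)$. This tends to $Z(0)$ as $r\to\infty$. Fix $r$ with $Z_r(0)<h$.

The event that $x_0\le Z_r$ on $[-r,r]$ and $x_0(0)\ge\frac34$ has some probability $p>0$. On this event, induction gives $F(x_n)\le Z_r$ and $x_n\le Z_r$ on $[-r,r]$ for all $n$, whatever happens outside. The origin therefore never fires and remains turbulent. Hence
$$m(n)\ge p,\qquad \Pr(\tau_L<\infty)\le(1-p)^{\lfloor L/(2r+1)\rfloor},$$
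which is part (b).

### 4.5 The boundary

The central equation for $Z$ is
$$Z(0)=\Omega+(1-\epsilon)\varphi(\min(Z(0),1))+\epsilon\varphi(Z(1)).\tag{4}$$
It gives $Z(0)\le1+\Omega-\kappa\epsilon$, which is below $1$ if $\Omega<\kappa\epsilon$.

If $\Omega\ge\epsilon$, then $F$ raises the configuration equal to $1$ at the origin and $0$ elsewhere. Thus $Z(0)\ge1$, and (4) gives $Z(0)>1$.

In model II, $\Omega>\varphi(\epsilon)$ means $h<1-\epsilon$. If $h<\frac34$, then $Z(0)>h$ at once. Otherwise $F$ raises the configuration equal to $h$ at the origin and $0$ elsewhere, and $Z(0)\ge1-\epsilon>h$.

By contraction and monotonicity, $Z(0)-h$ is continuous and strictly increasing in $\Omega$. It is negative for small $\Omega$, since $h\to1$ as $\Omega\to0$. It is positive at $\Omega=\epsilon$, which satisfies (2) when $\epsilon\le\frac1{12}$. This gives $\Omega_c$.

At $\Omega=\Omega_c$, the number $z=\sup_{i\ne0}Z(i)\le\frac14$ satisfies $z-\varphi(z)\le2\epsilon$, so $z=O(\epsilon)$. We use $\varphi(y)=\frac{2\pi^2}3y^3+O(y^5)$.

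In model I, (4) becomes
$$\Omega_c=\epsilon\,[1-\varphi(Z(1))],\qquad Z(1)=\Omega_c+\tfrac\epsilon2+O(\epsilon^3)=\tfrac32\epsilon+O(\epsilon^3).$$
In model II it becomes $h=1-\epsilon+\epsilon f(Z(1))$, so
$$\Omega_c=\varphi(1-h)=\varphi\big(\epsilon-\epsilon f(Z(1))\big).$$
Here $\Omega_c\le\varphi(\epsilon)$, so $f(Z(1))=O(\epsilon^3)$. The two expansions follow, and Theorem 1 is proved. ∎

## 5. Spatio-temporal intermittency and the spreading of bursts

We now work in model I and assume (3). Write
$$a=\epsilon/2\in[\tfrac14,\tfrac13],\qquad w=\varphi(x)\in[0,1).$$
A site that does not fire moves to $\Omega+Aw$. A site that fires moves below $\Omega$ and becomes laminar.

The idea is that a site can fire only after it has lifted its neighbours far enough to keep the burst alive. We measure this by a weighted sum, in the spirit of Kaplan's eigenfunction method [14]. Put
$$S(j)=5w(j-1)+7w(j)+5w(j+1),\qquad \sigma=0.85+8.5\,\epsilon<6.52 .$$
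Call $j$ a *core* if $w(j)\ge0.4$ and $S(j)\ge\sigma$. Cores are turbulent. Any site with $x\ge0.8$ is a core, because $7\varphi(0.8)>6.65$.

We need three tangent lines. For $0\le t<1$, convexity on $[0,\frac12]$ gives
$$\varphi(y)\ge(1+t)y-\frac{t\arccos(-t)+\sqrt{1-t^2}}{2\pi}.$$
Taking $t=0,\ 0.25,\ 0.8$ and rounding safely, we obtain
$$\varphi(y)\ge y-\tfrac1{2\pi},\qquad \varphi(y)\ge1.25y-0.227,\qquad \varphi(y)\ge1.8y-0.414.\tag{5}$$
The last bound extends to $[0,0.7]$, by concavity and $\varphi(0.7)>0.85$.

**Lemma 6.** *Every orbit obeys the following rules.*

1. *Only cores fire.*
2. *A site that does not fire, but has a firing neighbour, is a core at the next time.*
3. *A core that does not fire remains a core.*
4. *If $j$ is a core at time $n$, each of its neighbours is a core at some time in $[n,n+150]$.*
5. *If three consecutive sites are cores, one of them fires within six steps.*

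*Proof.* Put $d=1-w\in(0,1]$. Site $j$ fires exactly when $(Ad)(j)\le\Omega$. Note that $\Omega<0.16$. Primes denote values at the next time.

**Rule 1.** If $j$ fires, then $w(j)\ge1-\Omega/(1-\epsilon)>0.52$. Also $7\ge14(1-\epsilon)$ and $5\ge14a$, so $S(j)\ge14(Aw)(j)>11$.

**Rule 2.** Label the firing site $0$ and the non-firing site $1$.

Suppose first that site $2$ also fires. Adding the two firing conditions gives
$$\epsilon\,d(1)+(1-\epsilon)[d(0)+d(2)]\le2\Omega .$$
Since $a\le1-\epsilon\le\epsilon$, the left side is at least $(Ad)(1)$. Thus $x'(1)\ge1-\Omega>0.8$, and site $1$ becomes a core.

Suppose now that site $2$ does not fire. From $(1-\epsilon)d(0)+a\,d(1)\le\Omega$ and $a\le1-\epsilon$, we get
$$a\,d(0)+(1-\epsilon)d(1)\le\frac{1-\epsilon}{a}\,\Omega .$$
It follows that
$$x'(1)\ge1-a-\Omega\Big(\frac1a-3\Big)\ge\xi(a):=1.48-a-\frac{0.16}{a},$$
$$x'(2)\ge\Omega+a-a\,d(1)\ge a .$$
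The function $\xi$ is concave and increases from $0.59$ to $\frac23$. Hence $w'(1)>0.4$, and (5) gives
$$S'(1)-\sigma\ge7\varphi(\xi(a))-10.75\,a-1.985 .$$
The right side is concave in $a$. Since $\varphi(0.59)>0.675$ and $\varphi(\frac23)>0.804$, it exceeds $0.05$ at both endpoints. So site $1$ becomes a core.

**Rule 3.** By rule 2 we may assume that none of $j-1,j,j+1$ fires. Scale their three $w$-values down to a vector $v$ whose weighted sum is exactly $\sigma$. Let $A_3$ be the $3\times3$ principal block of $A$. On these three sites,
$$x'\ge y:=\tfrac17+A_3v .$$
Each component of $y$ is at most $\frac17+(1-\epsilon)\sigma/5\le\frac17+0.51<0.7$, so the last bound in (5) applies. Moreover,
$$(5,7,5)A_3\ge(1-0.3\epsilon)(5,7,5).$$
Together these give
$$S'(j)-\sigma\ge(0.8-0.54\epsilon)\,\sigma-2.667 .$$
The product on the right is concave in $\epsilon$. It equals $2.703$ at $\epsilon=\frac12$ and exceeds $2.86$ at $\epsilon=\frac23$. Thus $S'(j)\ge\sigma$.

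It remains to bound the central value. For $\epsilon\le\frac{10}{17}$,
$$x'(j)=\Omega+\tfrac{\epsilon}{10}S(j)+(1-1.7\epsilon)w(j)\ge\tfrac17+0.4-0.595\epsilon+0.85\epsilon^2>0.457 .$$
For $\epsilon\ge\frac{10}{17}$ we have $a/5\ge(1-\epsilon)/7$, so
$$x'(j)\ge\tfrac17\,[1+(1-\epsilon)\sigma]>0.453 .$$
Since $\varphi(0.45)>0.4$, site $j$ remains a core.

**Rule 4.** By symmetry it suffices to treat $j+1$. Suppose that it is not a core at any time in $[n,n+150]$. By rules 1 and 2, none of $j,j+1,j+2$ fires between these times. By rule 3, $w(j)\ge0.4$ throughout.

We claim that at time $n+k$, for $0\le k\le150$,
$$w(j+1)\ge r,\qquad w(j+2)\ge r^2,\qquad r=k/300 .$$
This is trivial for $k=0$. Assume it for some $k<150$. Then
$$x'(j+1)\ge\tfrac17+0.4a+(1-2a)r+ar^2 .$$
This bound is affine in $a$ and below $0.7$. By (5), $w'(j+1)-r$ is at least the smaller of
$$0.023-0.1r+0.45r^2\qquad\text{and}\qquad0.083-0.4r+0.6r^2 ,$$
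which come from $a=\frac14$ and $a=\frac13$. Both exceed $0.016$ for all $r$.

Similarly, $x'(j+2)\ge\frac17+\frac r4+\frac{r^2}2$. Using (5), $w'(j+2)-r^2$ is at least
$$\begin{array}{ll}
\varphi(\tfrac17)-0.01>0.008, & 0\le r\le0.1,\\[3pt]
\tfrac17-\tfrac1{2\pi}+\tfrac r4-\tfrac{r^2}2>0.0037, & 0.1\le r\le0.4,\\[3pt]
-0.157+0.45r-0.1r^2\ge0.007, & 0.4\le r\le0.5 .
\end{array}$$
In one step $r$ increases by $1/300$, and $r^2$ by at most $1/300$. The claim follows.

At $k=150$ we have $w(j+1)\ge\frac12$ and $S(j+1)\ge2+3.5+1.25>\sigma$. So $j+1$ is a core, a contradiction.

**Rule 5.** Suppose that none of the three sites fires for six steps. By rule 3 they remain cores. Let $p$ bound $w$ from below at the two outer sites, and $q$ at the centre, with $p\le q\le2p$. The worst case is $\epsilon=\frac23$, which gives
$$x'_{\rm outer}\ge\tfrac17+\tfrac{p+q}3,\qquad x'_{\rm centre}\ge\tfrac17+\tfrac{2p+q}3 .$$
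Applying $\varphi$, rounding down, and using $w\ge0.4$ for cores, we obtain successive bounds:

| steps elapsed | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $p$ | 0.40 | 0.40 | 0.43 | 0.53 | 0.66 | 0.80 |
| $q$ | 0.40 | 0.58 | 0.69 | 0.79 | 0.91 | 0.99 |

At the sixth step the centre receives at least $\frac17+\frac{2.59}3>1$, so it fires. ∎

*Proof of Theorem 3.* Suppose that a core exists at time $n$. If no site fires, it remains a core by rule 3. If some but not all sites fire, then a non-firing site adjoins a firing one and becomes a core by rule 2. Cores can therefore disappear only when every site fires at once. This proves (a).

In (b), only finitely many sites are turbulent at each time, so there is a rightmost core. If it does not fire, it remains a core. If it fires, its right neighbour does not, by rule 1, and that neighbour becomes a core by rule 2. The rightmost core thus never moves left. By rule 4 it advances at least one site in every 150 steps. The leftmost core behaves symmetrically.

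For (c), random initial conditions almost surely contain a core, and they contain laminar stretches of every length. At each step, therefore, some site does not fire. So cores exist at all times, as they do in (b).

If $j$ is a core at time $n$, repeated use of rule 4 makes any site $i$ a core at some time in $[n,\,n+150|i-j|]$. Every site is thus turbulent infinitely often.

Finally, suppose that three consecutive sites stopped firing. Each would later become a core, and by rule 3 remain one. This contradicts rule 5. Hence one of the three fires infinitely often, and each firing takes it from a turbulent to a laminar value. ∎

## 6. Discussion

The synchronised fixed point attracts all laminar configurations throughout the parameter range, so neither transition comes from a loss of its stability. The weak-coupling boundary occurs where a stationary burst reaches the discontinuity of the map. In the spreading region, activity persists because each firing leaves cores at the ends of the block that fired. At $\Omega=0.065$, Proposition 2 excludes spreading for $\epsilon\le0.207$, which is consistent with the numerical infection threshold $0.252$ of [9].

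The placement of the reduction mod 1 matters. At $\Omega=0.05$ and $\epsilon=0.1$, Theorem 1 shows that model I freezes while model II synchronises. We have not established which version underlies the published simulations, and it may be model II. Theorem 3 is proved only for model I.

Several questions remain open. In region (3) we have not shown that $m(n)$ stays bounded away from zero, or that $\tau_L$ grows exponentially. Either result would need control of long blocks of sites that fire together. The DP points of [7] lie outside the regions treated here, and their exponents remain numerical results.
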